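# Longest maximal green sequences: all Euclidean quivers, and unbounded length in wild type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apruzzese and Igusa classified the stable sets of the longest maximal green sequences in type $\tilde A$, and showed that the maximal length is attained by a central charge. We classify these sets for all Euclidean quivers, with a uniform formula for the length. We prove that a central charge attains the maximum in type $\tilde D$, but never in types $\tilde E_6,\tilde E_7,\tilde E_8$. Finally, we show that in wild type the maximum need not exist: every orientation of the tree $E_{11}$ has maximal green sequences of unbounded length.

## 1. Introduction

Let $Q$ be a finite acyclic quiver. Modules are finite-dimensional representations of $Q$ over an algebraically closed field. Let $\ell(Q)$ be the supremum of the lengths of the maximal green sequences (MGS) of $Q$. The *stable set* of an MGS is the set of indecomposable modules whose dimension vectors are its $c$-vectors.

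### Known results

* Apruzzese and Igusa [AI] proved $\ell(\tilde A_{a,b})=\binom{a+b}2+ab$. The case $b=1$ is due to Kase [Ka]. They also classified the stable sets of this size and proved that at least one comes from a central charge.
* Kase and Nakashima [KN] proved that $\ell(Q)=2n^2-2n-2,\ 78,\ 159,\ 390$ in types $\tilde D_n,\tilde E_6,\tilde E_7,\tilde E_8$. They asked whether the results of [AI] on stability conditions extend to these types.
* Igusa [I2] asked in general whether a longest MGS can be obtained from a central charge. For Dynkin quivers the answer is yes, by Chang, Qiu and Zhang [CQZ].
* The number of MGS is finite for Dynkin and Euclidean quivers and for acyclic quivers with three vertices [BDP], and for quivers mutation equivalent to Euclidean ones [BHIT]. Igusa and Zhou [IZ] treat further quivers with multiple arrows, and describe the general wild case as unknown.

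### New results

Let $Q$ be Euclidean, with Euler form $\langle-,-\rangle$, null root $\delta$ and set of real roots $R$. Put $r(x)=\langle x,\delta\rangle$. This function descends to the finite root system $\bar R=R/\mathbb Z\delta$. Define
$$L(Q)=\frac12\sum_{\alpha\in\bar R}\bigl(1+|r(\alpha)|\bigr),\qquad \mathcal E=\{e\in R: 0<e<\delta,\ r(e)=1\}.$$
For $e\in\mathcal E$, let $E$ and $I$ be the indecomposables of dimension vectors $e$ and $\delta-e$, and put
$$\mathcal S_e=\{M\text{ indecomposable}:\operatorname{Hom}(E,M)=0\text{ or }\operatorname{Hom}(M,I)=0\}.$$

**Theorem A.** *For every Euclidean quiver, $\ell(Q)=L(Q)$. The stable sets of the MGS of this length are exactly the sets $\mathcal S_e$ with $e\in\mathcal E$. In types $\tilde D_n,\tilde E_6,\tilde E_7,\tilde E_8$ there are exactly $4(n-2),\ 18,\ 24,\ 30$ such sets.*

The numerical values of $\ell(Q)$ are those of [AI, KN]. The uniform formula and the classification in types $\tilde D$ and $\tilde E$ are new.

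**Theorem B.** *Let $Q$ be Euclidean, with any acyclic orientation. A central charge with finitely many stable modules has at most $\ell(Q)$ of them. This bound is attained if and only if $Q$ has type $\tilde A$ or $\tilde D$.*

Attainment in type $\tilde A$ is [AI, Theorem L2]. Theorem B decides whether that theorem extends to the other Euclidean types, and it answers Igusa's question negatively.

Let $T_{p_1,p_2,p_3}$ be the star whose arms have $p_1,p_2,p_3$ vertices, counting the centre. Put $E_{11}=T_{2,3,8}$.

**Theorem C.** *For every orientation of $E_{11}$, any finite set of indecomposable preinjective modules lies in the stable set of some MGS. Consequently $\ell(Q)=\infty$ for every acyclic quiver $Q$ with a convex full subquiver of type $E_{11}$, and in particular for every orientation of a tree containing $E_{11}$.*

So an acyclic quiver can have infinitely many MGS. The survey [Ke, §4.1] asserts finiteness for all acyclic quivers, citing Igusa and Zhou. As noted above, [IZ] leaves the general wild case open, and Theorem C shows that the assertion is false.

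We do not determine which individual sets $\mathcal S_e$ come from central charges in type $\tilde D$, the exact maximum for central charges in type $\tilde E$, or whether $\ell$ is finite for $T_{2,3,7}$. No proof below uses a computer.

## 2. Conventions

We use the following known descriptions ([I1, Theorem C], [Ke, §5 and Demonet's appendix]). An MGS of length $m$ is equivalent to each of:

* a saturated chain of torsion classes $0=\mathcal T_0\subsetneq\dots\subsetneq\mathcal T_m=\operatorname{mod}Q$;
* a sequence of bricks $M_1,\dots,M_m$ with $\operatorname{Hom}(M_i,M_j)=0$ for $i<j$, into which no further brick can be inserted preserving this property.

The $M_i$ form the stable set. They are rigid, and $M_i\in\mathcal T_i\setminus\mathcal T_{i-1}$. Every module $X$ has a filtration
$$0=X_0\subseteq\dots\subseteq X_m=X,\qquad X_i/X_{i-1}\in\operatorname{add}M_i.\tag{1}$$

A *central charge* is an additive map $Z:\mathbb Z^{Q_0}\to\mathbb C$ with $\operatorname{Im}Z>0$ on the simple modules. The *phase* of a module $M\neq0$ is $\phi(M)=\frac1\pi\arg Z(M)\in(0,1)$. The module is *stable* if $\phi(U)<\phi(M)$ for all $0\ne U\subsetneq M$. A nonzero map between non-isomorphic stable modules strictly raises the phase.

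**Lemma 1.** *If $M_1,\dots,M_m$ is an MGS and $\phi(M_1)>\dots>\phi(M_m)$, then the stable modules are exactly the $M_i$.*

*Proof.* Let $0\ne U\subsetneq M_i$. The first nonzero step of (1) for $U$ embeds in $M_i$, so all factors of $U$ have index at least $i$. By dimension, they have index greater than $i$. Thus $\phi(U)<\phi(M_i)$.

Conversely, the first nonzero step of (1) for $X$ has phase at least $\phi(X)$. If $X$ is stable, this step is $X$, so $X$ is one of the $M_i$. ∎

## 3. Proof of Theorem A

In Sections 3 and 4, $Q$ is Euclidean. We use these standard facts [Ri].

* The form $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ is positive semidefinite with radical $\mathbb Z\delta$. The dimension vectors of indecomposables are the positive real roots, each occurring once, and the positive multiples of $\delta$.
* An indecomposable is preprojective, regular or preinjective according as $r>0$, $r=0$ or $r<0$. There are no nonzero maps from a later class in this list to an earlier one. Preprojectives and preinjectives lie on no cycle of nonzero non-isomorphisms between indecomposables.
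* Let $X,Y$ be indecomposable. Then $\operatorname{Ext}^1(X,Y)=0$ if $X$ is in an earlier class than $Y$. If one of them is not regular, then $\operatorname{Hom}(X,Y)\neq0$ if and only if $\langle X,Y\rangle>0$.
* The regular modules form orthogonal uniserial tubes. In each tube, the dimension vectors of the quasi-simples sum to $\delta$.
* There are infinitely many quasi-simples $H$ of dimension vector $\delta$. They are not rigid. Their proper submodules are preprojective and their proper quotients are preinjective.

### 3.1 The upper bound

We look at how a module $H$ is destabilized. This replaces the "critical line" of [AI].

**Lemma 2.** *Let $E$ be indecomposable preprojective of dimension vector $e$. Let $I\neq0$ be preinjective of dimension vector $\delta-ae$, where $a\geq1$, and suppose $\operatorname{Hom}(E,I)=0$. Let $\mathcal S(E,I)$ be the set of indecomposables $M$ with $\operatorname{Hom}(E,M)=0$ or $\operatorname{Hom}(M,I)=0$.*

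*Then $r(e)=a$ and $|\mathcal S(E,I)|\le L(Q)$, with equality if and only if $a=1$. In that case $\mathcal S(E,I)=\mathcal S_e$, and for indecomposable $M$,*
$$M\in\mathcal S_e\iff\langle e,M\rangle\,\langle M,\delta-e\rangle\le0.\tag{2}$$

*Proof.* Put $f=\langle ae,-\rangle$ and $g=\langle-,\delta-ae\rangle$. Both $\operatorname{Hom}(E,I)$ and $\operatorname{Ext}^1(E,I)$ vanish, so $g(e)=0$. This says $r(e)=a$. Writing $s_e$ for the reflection in $e$, we get
$$f(\delta)=g(\delta)=a^2,\qquad g-f=r-a(e,-)=r\circ s_e.$$

For every indecomposable $M$, one of $\operatorname{Ext}^1(E,M)$ and $\operatorname{Ext}^1(M,I)$ vanishes. Hence $\max(f(M),g(M))\geq0$. If $M\in\mathcal S(E,I)$, then also $\min(f(M),g(M))\le0$, so $f(M)g(M)\le0$. In particular the dimension vector of $M$ is a real root.

Fix a class $\alpha\in\bar R$. As $\beta$ runs through $\alpha$, the value $f(\beta)$ runs through an arithmetic progression of integers with difference $a^2$. The condition $f(\beta)g(\beta)\le0$ says that $f(\beta)$ lies in the closed interval with endpoints $0$ and $-r(s_e\alpha)$. The number of such $\beta$ is therefore at most
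$$1+|r(s_e\alpha)|/a^2,\tag{3}$$
with equality if $a=1$.

The condition is invariant under $\beta\mapsto-\beta$, and $s_e$ permutes $\bar R$. Summing (3) and dividing by two gives $|\mathcal S(E,I)|\le L(Q)$, strictly if $a>1$.

If $a=1$, then $e\in\mathcal E$, and $I$ is indecomposable because $r(I)=-1$. Now $f(M)\le0$ implies $\operatorname{Hom}(E,M)=0$, and $g(M)\le0$ implies $\operatorname{Hom}(M,I)=0$. This proves (2) and the equality. ∎

Given an MGS, apply (1) to a quasi-simple $H$ of dimension vector $\delta$. Its first nonzero step is $E^a$ with $E=M_i$ for some $i$. This submodule is proper because $H$ is not rigid. Put $I=H/E^a$.

We have $\operatorname{Hom}(M_j,I)=0$ for $j\le i$, and $\operatorname{Hom}(E,M_j)=0$ for $j>i$. So Lemma 2 applies and the stable set lies in $\mathcal S(E,I)$. The length is thus at most $L(Q)$, and equality forces the stable set to be some $\mathcal S_e$.

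### 3.2 Every $\mathcal S_e$ occurs

Fix $e\in\mathcal E$, and call the elements of $\mathcal S_e$ *members*. Since $\langle e,\delta-e\rangle=0$, we have $\operatorname{Hom}(E,I)=0$. So $E$ and $I$ are members, and $|\mathcal S_e|=L(Q)$ by Lemma 2.

**Lemma 3.**

1. *$E$ has no nonzero map to another preprojective member. No other preinjective member has a nonzero map to $I$.*
2. *In a tube of rank $p$, the quasi-simples can be numbered $U_1,\dots,U_p$ so that the members are the modules $[i,j]$ with quasi-composition factors $U_i,\dots,U_j$ from socle to top, where $1\le i\le j\le p$ and $(i,j)\neq(1,p)$. Moreover:*
   * *$\operatorname{Hom}(E,[i,j])\ne0$ exactly when $j=p$;*
   * *$\operatorname{Hom}([i,j],I)\neq0$ exactly when $i=1$;*
   * *$\operatorname{Hom}([i,j],[i',j'])\neq0$ implies $i\le i'$ and $j\le j'$.*

*Proof.* Keep $f$ and $g$ as above, with $a=1$.

Let $M$ be a preprojective member with $f(M)>0$. Then $g(M)=0$, so $(e,M)=r(M)+f(M)\geq2$. Semidefiniteness forces $(e,M)=2$ and $\underline{\dim}M-e\in\mathbb Z\delta$. Then $f(M)=1=f(e)$, so $M\cong E$. The second half of part 1 is dual.

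On regular modules, $f$ and $g$ are nonnegative and $g(M)=f(\tau M)$. Since $f(\delta)=1$, exactly one quasi-simple in the tube has $f\ne0$. Call it $U_p$, and number the others cyclically by $\tau U_{i+1}=U_i$. Then $U_1$ is the only quasi-simple with $g\neq0$. The members are the indecomposables avoiding $U_1$ or avoiding $U_p$. Part 2 now follows from uniseriality. ∎

All members are bricks. Order them in six blocks:

1. the preinjectives other than $I$;
2. the regular members $[i,p]$;
3. $E$;
4. $I$;
5. the other regular members;
6. the preprojectives other than $E$.

By Lemma 3 there are no nonzero maps from a block to a later block, and each block can be ordered with no forward maps.

Any ordering of $\mathcal S_e$ with no forward maps and with $E$ before $I$ is an MGS. Indeed, an inserted brick would come after $E$ or before $I$, so it would already be a member. Hence $\ell(Q)=L(Q)$, and every $\mathcal S_e$ occurs.

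### 3.3 The sets are distinct in types $\tilde D$ and $\tilde E$

By equality in (3), the set $\mathcal S_e$ determines $\lambda_e^2$ on $R$, where $\lambda_e=r-(e,-)$. The sums of simple roots along paths in the underlying tree of $Q$ are real roots. A quadratic form is determined by its values on these sums, by induction on path length. So $\mathcal S_e=\mathcal S_{e'}$ implies $\lambda_e=\pm\lambda_{e'}$.

The plus sign gives $e-e'\in\mathbb Z\delta$, hence $e=e'$.

The minus sign gives $2r=(e+e',-)$. Let $P$ be the indecomposable projective at a vertex where $\delta$ has coefficient $2$. Then $r(P)=2$, so $(e,P)=(e',P)=2$. Hence $\underline{\dim}P-e\in\mathbb Z\delta$, contradicting $r(e)=1$.

### 3.4 Weighted projective lines and the numerical values

We recall the Geigle–Lenzing description [GL]. Let $\mathbb X$ be the weighted projective line with weights
$$(p_1,p_2,p_3)=(1,a,b),\ (2,2,n-2),\ (2,3,3),\ (2,3,4),\ (2,3,5)$$
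in types $\tilde A_{a,b},\tilde D_n,\tilde E_6,\tilde E_7,\tilde E_8$ respectively. There is an equivalence $D^b(\operatorname{mod}Q)\simeq D^b(\operatorname{coh}\mathbb X)$ under which $r$ is the rank and the regular modules are the torsion sheaves.

The indecomposable bundles are the indecomposable preprojectives and the shifts $M[-1]$ of the indecomposable preinjectives. Their classes are the real roots of positive rank. They form one Auslander–Reiten component of shape $\mathbb ZQ$, and a nonzero map between two of them implies a path in this component.

The line bundles are the $\mathcal O(\vec y)$, where $\vec y$ lies in the abelian group generated by $\vec x_1,\vec x_2,\vec x_3$ with relations $p_i\vec x_i=\vec c$. The translation $\tau$ is the twist by $\vec\omega=\vec c-\sum\vec x_i$, and $\delta=[\mathcal O(\vec c)]-[\mathcal O]$. For $\vec y=l\vec c+\sum n_i\vec x_i$,
$$\langle\mathcal O,\mathcal O(\vec y)\rangle=1+l+\sum_i\lfloor n_i/p_i\rfloor,\qquad
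[\mathcal O(\vec y)]=[\mathcal O]+l\delta+\sum_i\bigl([\mathcal O(n_i\vec x_i)]-[\mathcal O]\bigr).\tag{4}$$

The classes $[\mathcal O]$ and $[\mathcal O(j\vec x_i)]-[\mathcal O((j-1)\vec x_i)]$, for $1\le j<p_i$, give simple roots of $\bar R$ with diagram $T_{p_1,p_2,p_3}$. The function $r$ is the coefficient at the centre. There are $p_1p_2p_3$ roots with central coefficient $1$, and each has exactly one lift between $0$ and $\delta$. So $|\mathcal E|=p_1p_2p_3$. This completes the proof of Theorem A. ∎

In these terms, $L(Q)$ is the number of positive roots of $\bar R$ plus the central coefficient of their sum. This gives
$$\tbinom{a+b}2+ab,\qquad n(n-1)+(n-2)(n+1),\qquad 36+42,\qquad 63+96,\qquad 120+270,$$
in agreement with [AI, KN].

## 4. Proof of Theorem B

**Lemma 4.** *If $Z$ has finitely many stable modules, it has at most $L(Q)$. If it has exactly $L(Q)$, they form a set $\mathcal S_e$ with $\phi(E)\geq\phi(\delta)\geq\phi(I)$.*

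*Proof.* Some quasi-simple $H$ of dimension vector $\delta$ is not stable. Among its nonzero submodules of maximal phase, choose $E$ of minimal dimension. Then $E$ is stable and proper, hence preprojective and rigid. Choose an embedding $E^a\subset H$ with $a$ maximal, and put $I=H/E^a\neq0$.

Every nonzero submodule of $I$ has phase at most $\phi(E)$. A nonzero map $E\to I$ would therefore be injective, and rigidity would give $E^{a+1}\subset H$. So $\operatorname{Hom}(E,I)=0$.

Let $M\not\cong E$ be stable. If $\phi(M)>\phi(E)$, then $\operatorname{Hom}(M,I)=0$. Otherwise $\operatorname{Hom}(E,M)=0$. So all stable modules lie in $\mathcal S(E,I)$, and Lemma 2 applies. The phase inequalities follow from $\phi(E)\geq\phi(H)$. ∎

For $e\in\mathcal E$, the module $E$ is a line bundle. After a twist we may assume $E=\mathcal O(\vec c)$, and then $I=\mathcal O[1]$. Call an indecomposable bundle $F$ a member if $F$ or $F[1]$ lies in $\mathcal S_e$. By (2), this means
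$$\langle\mathcal O(\vec c),F\rangle\,\langle F,\mathcal O\rangle\geq0.\tag{5}$$

### 4.1 The bound is not attained in type $\tilde E$

Suppose $Z$ attains the bound. Take $e$ as in Lemma 4 and put $\psi=\phi(\delta)$. Extend phases by $\phi(M[-1])=\phi(M)-1$. Then
$$\phi(\mathcal O)+1\le\psi\le\phi(\mathcal O(\vec c)).\tag{6}$$
All member bundles are shifts of stable modules. So for distinct member bundles $F,F'$,
$$\langle F,F'\rangle>0\ \Rightarrow\ \phi(F)<\phi(F'),\qquad
\langle F,F'\rangle<0\ \Rightarrow\ \phi(F)<\phi(F')+1.\tag{7}$$

By (4), the classes of
$$\mathcal O,\ \mathcal O(\vec x_1),\ \mathcal O(\vec x_2),\ \mathcal O(2\vec x_2),\ \mathcal O(\vec x_3),\ \mathcal O(2\vec x_3),\ \mathcal O(\vec c)$$
have the same Euler matrix for $p_3=3,4,5$. They form a basis when $p_3=3$. Thus the Grothendieck group of type $(2,3,3)$ embeds in that of $\mathbb X$, preserving the Euler form, the rank, $[\mathcal O]$ and $\delta$.

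Let $a_j$ be the image of the class $[\mathcal O(-j\vec\omega)]$ of type $(2,3,3)$. Put
$$b_j=a_j+a_{j+1},\qquad c_j=a_{j-1}+a_j+a_{j+1}.$$
By (4), we have $a_0=[\mathcal O]$, $a_6=e$, and
$$a_{j+6}=a_j+\delta,\qquad b_{j+3}=b_j+\delta,\qquad\langle a_j,a_{j+n}\rangle=1-n+\lfloor n/2\rfloor+2\lfloor n/3\rfloor.$$
For $n=-7,\dots,2$, the last expression equals $-2,0,-1,-1,0,0,-1,1,0,0$. It follows that $a_j,b_j,c_j$ are real roots of positive rank. We identify them with the corresponding bundles. We also obtain:

| $F$ | $a_{-1}$ | $c_0$ | $b_0$ | $b_3$ | $c_4$ | $a_5$ | $a_1$ | $c_2$ | $b_2$ | $b_5$ | $c_6$ | $a_7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\langle a_6,F\rangle$ | −2 | −3 | −1 | 0 | −1 | −1 | −1 | −2 | −1 | 0 | 0 | 0 |
| $\langle F,a_0\rangle$ | 0 | 0 | 0 | −1 | −2 | −1 | −1 | −1 | 0 | −1 | −3 | −2 |

By (5), all twelve bundles are members. For $j=0$ and $j=2$, consider the sequence
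$$a_{j-1},\quad c_j,\quad b_j,\quad b_{j+3},\quad c_{j+4},\quad a_{j+5}.$$
The Euler pairings of consecutive terms are $1,1,3,1,1$. By (7), the phases strictly increase along the sequence. The table gives $\langle a_6,a_{j-1}\rangle<0$ and $\langle a_{j+5},a_0\rangle<0$. By (6) and (7), all these phases therefore lie in $(\psi-1,\psi)$.

Write $Z/Z(\delta)=x-iy$ with $x,y$ real and additive, so that $x(\delta)=1$ and $y(\delta)=0$. On the twelve bundles, $y>0$ and the ratio $\sigma=x/y$ increases with the phase. Thus
$$\sigma(a_{j-1})<\sigma(b_j)<\sigma(b_j+\delta)<\sigma(a_{j-1}+\delta).$$
Adding $\delta$ increases $\sigma$ by $1/y$. Hence $y(b_j)>y(a_{j-1})$. Using $a_{-1}\equiv a_5$ and $b_2\equiv b_5$ modulo $\delta$, the cases $j=0,2$ read
$$y(a_0)+y(a_1)>y(a_5),\qquad y(a_5)+y(a_6)>y(a_1).$$
Their sum gives $2y(e)>0$. But $\psi\le\phi(E)<\psi+1$ gives $y(e)\le0$, a contradiction.

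### 4.2 The bound is attained in type $\tilde D$

Let the weights be $(2,2,m)$ with $m\geq2$. We construct $e$ and $Z$ such that $\phi(E)>\phi(I)$, the members have distinct phases, and

> (∗) every nonzero map between distinct members strictly raises the phase.

Ordering $\mathcal S_e$ by decreasing phase then gives an MGS by §3.2, and Lemma 1 finishes the proof.

**Coordinates.** The line bundles are
$$A_j=\mathcal O(j\vec x_3),\quad B_j=A_j(\vec x_1+\vec x_2-\vec c),\quad C_j=A_j(\vec x_1),\quad D_j=A_j(\vec x_2)\qquad(j\in\mathbb Z).$$
They form the four outer $\tau$-orbits of $\mathbb Z\tilde D_{m+2}$. Formula (4) and the mesh relations describe this component by positions $(j,k)$ with $0\le k-j\le m$:

* position $(j,j)$ carries $A_j$ and $B_j$;
* position $(j,j+m)$ carries $C_j$ and $D_j$;
* any other position carries one bundle $F_{jk}$, of class $[A_j]+[B_k]$.

Each arrow raises one coordinate by $1$.

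The preprojective modules form a successor-closed subset meeting each $\tau$-orbit in a half-line. For $1\le d<m$, let $j_d$ be minimal such that $F_{j_d,j_d+d}$ is preprojective. Then $j_{d+1}\in\{j_d,j_d-1\}$. After twisting by a multiple of $\vec x_3$, assume $j_{m-1}=1$. The integer intervals $J_d=[j_d,j_d+d-1]$ then satisfy
$$\{h\}=J_1\subset J_2\subset\dots\subset J_{m-1}=[1,m-1],\qquad h=j_1.$$

**A first approximation to $Z$.** Let $\eta>0$ be small. Put $v_h=0$. For $j\in J_d\setminus J_{d-1}$ with $d\geq2$, put $v_j=\operatorname{sign}(j-h)\,4^d\eta$. Put $v_0=-1$, and extend by $v_{j+m}=v_j+2$. The sequence $(v_j)$ is strictly increasing.

Let $u_j=0$ if $m$ divides $j$, and $u_j=1$ otherwise. By (4), there is an additive map with
$$Z(A_j)=u_j+iv_j,\qquad Z(B_j)=Z(A_j)+2,\qquad Z(C_j)=Z(D_j)=Z(A_j)+1+i.$$

We check that $\operatorname{Im}Z\geq0$ on all modules. It is positive on simple torsion sheaves. Among the indices $0,\dots,m$, one outside $J_d$ has larger $|v_j|$ than one inside. Hence
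$$v_{j_d-1}+v_{j_d+d-1}<0<v_{j_d}+v_{j_d+d}.$$
So $\operatorname{Im}Z(F_{jk})$ is positive if $F_{jk}$ is preprojective, and negative otherwise. The same holds for $A_j,B_j$ with $j\ne h$, since each is a successor of $F_{h,h+1}$ or a predecessor of $F_{h-1,h}$. It holds for $C_j,D_j$ with $j\neq0$, using $F_{1,m}$ and $F_{0,m-1}$. On the remaining bundles $A_h,B_h,C_0,D_0$, the map $Z$ is real and nonzero. So for now we allow phases in $[0,1]$.

In particular $E=A_m$ and $I=A_0[1]$ are modules, so $e=[A_m]\in\mathcal E$. Both have phase $1/2$. By (4) and (5), the other member bundles are
$$A_j\ (0<j<m),\quad B_j\ (-m<j<2m),\quad C_j,D_j\ (-m<j<m),\quad F_{jk}\ (j<m,\ k>0).\tag{8}$$

**Maps between the bundles (8).** These bundles have $\operatorname{Re}Z>0$. We show that a nonzero map between two distinct ones raises $\sigma=\operatorname{Im}Z/\operatorname{Re}Z$.

Let $\kappa_j=\lim_{\eta\to0}v_j$, and call $(\kappa_j,\kappa_k)$ the *type* of position $(j,k)$. The types that occur, and the limits of $\sigma$, are:

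| type | $(-2,-2)$ | $(-2,0),(-1,-1)$ | $(-1,0)$ | $(0,0),(-1,1)$ | $(0,1)$ | $(0,2),(1,1)$ | $(2,2)$ |
|---|---|---|---|---|---|---|---|
| $\lim\sigma$ | $-2/3$ | $-1/2$ | $-1/3$ | $0$ | $1/3$ | $1/2$ | $2/3$ |

The limit is a strictly increasing function of $\kappa_j+\kappa_k$. A nonzero map between distinct bundles weakly raises both coordinates, and raises at least one strictly. For small $\eta$, this settles all maps that change the type.

Within a fixed type other than $(0,0)$, the value $\sigma$ is a fixed positive multiple of $v_j+v_k$. This settles maps within those types.

In type $(0,0)$ we have $\sigma(A_j)=v_j$, $\sigma(B_j)=v_j/3$ and $\sigma(F_{jk})=(v_j+v_k)/4$. The numbers $|v_j|$ grow by a factor of at least $4$ at each step away from $h$. Therefore
$$\max(v_j,v_j/3)<\frac{v_j+v_{j+1}}4<\min(v_{j+1},v_{j+1}/3)\qquad(0<j<m-1).$$
So $\sigma$ increases along every arrow within type $(0,0)$, as required.

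**The other maps.** Since $\arctan(2/3)<\pi/5$, the preprojective members other than $E$ have phase below $1/5$. The preinjective members other than $I$ have phase above $4/5$.

The regular members are the sheaves $\mathcal O(k\vec x_s)/\mathcal O(j\vec x_s)$ with $0\le j<k\le p_s$ and $(j,k)\neq(0,p_s)$.

* If $j=0$, the phase is near $1/4$. These are the regular members that map to $I$.
* If $k=p_s$, the phase is near $3/4$. These are the regular members that receive a map from $E$.
* Otherwise the phase is $1/2$.

For $0<j,k<m$, the phases of $Z(A_k/A_0)=1+i(1+v_k)$ and $Z(A_m/A_j)=-1+i(1-v_j)$ increase strictly with $k$ and $j$ respectively. Together with Lemma 3, this proves (∗), except for maps among the $A_k/A_j$ with $0<j<k<m$.

**Perturbation.** We make three successive changes, each small enough to preserve the finitely many strict inequalities already obtained.

First, replace $u_j$ by $1-\eta'v_j^2$ for $0<j<m$, extended periodically, with $\eta'>0$. For $0<j<k<m$ we get
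$$Z(A_k/A_j)=(v_k-v_j)\bigl(i-\eta'(v_j+v_k)\bigr).$$
This phase increases strictly with $v_j+v_k$, so (∗) now holds in full.

Second, add a small positive multiple of $i\dim$ to $Z$, where $\dim$ is the total dimension. Now $Z$ is a central charge, and still $\phi(E)=\phi(I)=1/2$.

Third, perturb $Z$ generically so that $\phi(E)>\phi(I)$. Distinct positive real roots are not proportional, so the members acquire distinct phases. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We construct a periodic sequence of torsion classes $\mathcal T_t$, with $\mathcal T_0$ on an MGS, such that the Auslander–Reiten translate of $\mathcal T_{t-1}$ is joined to $\mathcal T_t$ by a finite saturated chain. Each translation makes the MGS longer.

### 5.1 Translating torsion classes

The following is a torsion-class form of the familiar rotation of MGS at sinks and sources (compare [BHIT], [KN, §3]).

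Let $\mathcal C$ be the category of modules without projective summands, and $\mathcal C'$ the category of modules without injective summands. The translation $\tau$ is an equivalence $\mathcal C\to\mathcal C'$.

A torsion pair is a pair of classes, each of which is the Hom-orthogonal of the other. There are no nonzero maps from $\mathcal C$ to projectives. So torsion pairs $(\mathcal T,\mathcal F)$ with $\mathcal T\subseteq\mathcal C$ correspond to such orthogonal pairs inside $\mathcal C$. Dually, torsion pairs with all injectives in $\mathcal T$ correspond to orthogonal pairs inside $\mathcal C'$. Hence
$$\mathcal T\longmapsto\mathcal T^+=\operatorname{add}(\tau\mathcal T\cup\operatorname{inj}Q)\tag{9}$$
is an isomorphism from the interval $[0,\mathcal C]$ of torsion classes onto the interval $[\operatorname{inj}Q,\operatorname{mod}Q]$. In particular it preserves saturated chains. The torsion-free class of $\mathcal T^+$ is $\tau\mathcal F$.

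Let $\theta$ be an additive function on dimension vectors, with values in an ordered field. It defines the usual torsion pair
$$\mathcal T(\theta)=\{M:\theta>0\text{ on all nonzero quotients of }M\},$$
$$\mathcal F(\theta)=\{M:\theta\le0\text{ on all submodules of }M\}.$$
Let $\Phi$ be the Coxeter transformation. It satisfies $\Phi[M]=[\tau M]$ for $M\in\mathcal C$, and $\Phi[P_v]=-[I_v]$ for the projective and injective at a vertex $v$.

**Lemma 5.** *If $\theta'=\theta\circ\Phi$ is negative on all nonzero projectives, then $\mathcal T(\theta')\subseteq\mathcal C$ and $\mathcal T(\theta')^+=\mathcal T(\theta)$.*

*Proof.* The first claim is clear. The function $\theta$ is positive on nonzero injectives, and quotients of injectives are injective. So $\operatorname{inj}Q\subseteq\mathcal T(\theta)$. Recall that $\tau$ is left exact and $\tau^{-1}$ is right exact.

Let $M\in\mathcal T(\theta')$, and let $N$ be a non-injective indecomposable quotient of $\tau M$. Then $\tau^{-1}N$ is a quotient of $M$, so $\theta(N)=\theta'(\tau^{-1}N)>0$. Thus $\mathcal T(\theta')^+\subseteq\mathcal T(\theta)$.

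Now let $M\in\mathcal F(\theta')\cap\mathcal C$ and $U\subseteq\tau M$. Then $U\in\mathcal C'$, so the inclusion is $\tau h$ for some $h:X\to M$ with $X\in\mathcal C$. By left exactness $\tau(\ker h)=0$, so $\ker h$ is projective. Therefore
$$\theta(U)=\theta'(X)=\theta'(\ker h)+\theta'(\operatorname{im}h)\le0.$$
Thus $\tau\mathcal F(\theta')\subseteq\mathcal F(\theta)$. The two inclusions force the torsion pairs to coincide. ∎

### 5.2 A periodic family of slopes

Put $(p_1,p_2,p_3)=(2,3,8)$, and orient $E_{11}$ towards its centre $0$. The $i$-th arm is
$$0\leftarrow(i,1)\leftarrow\dots\leftarrow(i,p_i-1).$$
For a dimension vector $d$, put $d_{i,0}=d_0$ and $d_{i,p_i}=0$. Reflecting first at the centre and then outwards gives
$$(\Phi d)_0=\sum_i d_{i,1}-d_0,\qquad(\Phi d)_{i,j}=(\Phi d)_0-d_{i,1}+d_{i,j+1}.\tag{10}$$

Choose real numbers $z_0,z_2,z_4,z_6\in(0,1/3)$ with sum $1$, linearly independent over $\mathbb Q$. Then choose $x,y_0,y_1,y_2$ sufficiently close to $1/3$ such that:

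* $y_0+y_1+y_2=1$ and $x>\max_u y_u$;
* $x,y_0,y_1,z_0,z_2,z_4,z_6$ are linearly independent over $\mathbb Q$.

Closeness is used in (11) and in Step 2 of Lemma 6. In both places the required closeness depends only on the $z_u$.

Work in the ordered field $\mathbb R(\varepsilon)$, with $\varepsilon$ a positive infinitesimal. Define positive functions $g_i$ on $\mathbb Z/p_i$ by
$$g_1(0)=x,\qquad g_1(1)=1-x,\qquad g_2(u)=y_u,$$
$$g_3(u)=\varepsilon^u\ \ (u=1,3,5,7),\qquad g_3(u)=z_u\ \ (u=2,4,6),\qquad g_3(0)=z_0-\varepsilon-\varepsilon^3-\varepsilon^5-\varepsilon^7.$$
Each $g_i$ has sum $1$. For every integer $t$,
$$G(t):=g_1(t)+g_2(t)+g_3(t)<1.\tag{11}$$
For odd $t$ this follows from $x>y_u$. For even $t$ it follows from $z_u<1/3$ and closeness.

Define
$$w_t(d)=\sum_{i=1}^3\sum_{j=1}^{p_i-1}g_i(t+j)\,d_{i,j},\qquad\theta_{t,s}(d)=w_t(d)-s\,d_0.$$
These have period $24$ in $t$. Substituting (10) gives
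$$\theta_{t,s}(\Phi d)=\bigl(3-G(t)-s\bigr)(\Phi d)_0-\sum_i d_{i,1}+w_{t-1}(d).$$
Therefore
$$\theta_{t,\,2-G(t)}\circ\Phi=\theta_{t-1,\,1}.$$

An indecomposable projective has $d_0=1$, and $w_{t-1}$ takes on it a proper partial sum of the values of one $g_i$. So $\theta_{t-1,1}$ is negative on nonzero projectives. Put $\mathcal T_t=\mathcal T(\theta_{t,1})$. Lemma 5 and (11) give
$$\mathcal T_{t-1}\subseteq\mathcal C,\qquad\mathcal T_{t-1}^+=\mathcal T(\theta_{t,\,2-G(t)})\subseteq\mathcal T_t.\tag{12}$$

For a nonzero module of dimension vector $d$, define the slope $\mu_t=w_t(d)/d_0$, with $\mu_t=\infty$ if $d_0=0$. A module is *semistable* if no nonzero submodule has larger slope. All weights are positive, so this is a stability structure and Harder–Narasimhan filtrations exist [Ru]. The class $\mathcal T(\theta_{t,s})$ consists of the modules whose Harder–Narasimhan factors all have slope greater than $s$.

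**Lemma 6.** *For even $t$, there are only finitely many indecomposable $\mu_t$-semistable modules. For odd $t$, only finitely many of them have slope in $[1,2-G(t)]$.*

*Proof.* There are finitely many indecomposables with $d_0=0$. Let $M$ be indecomposable and semistable with $d_0>0$, and with slope in the stated range if $t$ is odd. All arrows act injectively on $M$, since a nonzero kernel would give a submodule of slope $\infty$. So $M$ is a vector space $V$ with three flags of subspaces $V_v$. Every subspace $W\subseteq V$ defines a submodule $(W\cap V_v)_v$.

Call the vertex $(3,j)$ *fine* if $t+j$ is odd. Its weight is a power of $\varepsilon$. Call the other non-central vertices *coarse*. Forgetting the fine subspaces gives a representation $\bar M$ of $T_{2,3,4}=E_7$ if $t$ is even, and of $T_{2,3,5}=E_8$ if $t$ is odd. Let $\bar\mu$ be the real slope on these representations obtained by setting $\varepsilon=0$.

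*Step 1: $\bar M\cong X\otimes U$ for an indecomposable $X$ and a vector space $U$.*

Set $\varepsilon=0$ in the semistability inequalities for $M$. This shows that each indecomposable summand of $\bar M$ has slope at most $\bar\mu(\bar M)$. The latter is a weighted average of these slopes, so they are all equal.

The real weights at the coarse vertices are linearly independent over $\mathbb Q$. So the summands have proportional dimension vectors. These vectors are positive roots of a Dynkin quiver, hence equal, and the summands are isomorphic.

*Step 2: every successive quotient of the third flag of $X$ has dimension at most $1$.*

Here the flag includes $0$ and the central space $X_0$. Let $d=\underline{\dim}X$. We first show that at most four successive quotients are nonzero. For even $t$, there are only four.

For odd $t$, we have $1\le\bar\mu(X)\le1+x-g_2(t)$. As $x$ and the $y_u$ tend to $1/3$, this interval shrinks to $\{1\}$, and the slope of a fixed root $d$ with $d_0>0$ tends to
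$$\frac1{d_0}\Bigl(\frac{d_{1,1}+d_{2,1}+d_{2,2}}3+\sum_{j=1,3,5,7}z_{t+j}\,d_{3,j}\Bigr),$$
with the indices of $z$ read modulo $8$. There are finitely many roots of $E_8$ and finitely many $t$ modulo $24$. So, for parameters sufficiently close to $1/3$, a root has slope in the interval only if this limit equals $1$.

In that case $\sum z_{t+j}d_{3,j}$ is rational. The $z_u$ are linearly independent over $\mathbb Q$ and have sum $1$, so the four numbers $d_{3,j}$ are equal. Hence at most two successive quotients are nonzero.

Now let $m_{i,j}$ be the dimensions of all successive quotients of the three flags. On any three-armed star, the Tits form is
$$q(d)=\tfrac12\Bigl(\sum_{i,j}m_{i,j}^2-d_0^2\Bigr).$$
It equals $1$ on $X$. Suppose some $m_{3,j}=m\geq2$. Split this part into $1$ and $m-1$, which lowers $q$ by $m-1$. The third arm now has at most five nonzero parts. After deleting or inserting zero parts, we obtain a nonzero dimension vector of $T_{2,3,5}=E_8$ with $q\le0$. This contradicts positive definiteness.

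*Step 3: the fine subspaces.*

Let $v$ be a fine vertex, of weight $\varepsilon^{n_v}$. We have $X'\otimes U\subseteq V_v\subseteq X''\otimes U$ for two consecutive terms $X'\subseteq X''$ of the third flag of $X$. By Step 2,
$$V_v/(X'\otimes U)=(X''/X')\otimes U_v$$
for a subspace $U_v\subseteq U$. We take $U_v=0$ if $X'=X''$.

For $0\neq U'\subseteq U$, the submodule defined by $X_0\otimes U'$ has slope
$$\gamma+\frac1{\dim X_0}\sum_{v\text{ fine}}\varepsilon^{n_v}\,\frac{\dim(U'\cap U_v)}{\dim U'},$$
where $\gamma$ does not depend on $U'$. The exponents $n_v$ are distinct. Suppose some $U_v$ is neither $0$ nor $U$, and choose such a $v$ with $n_v$ minimal. Then $U'=U_v$ gives a larger slope than $U'=U$, contradicting semistability.

Thus every $U_v$ is $0$ or $U$. Since $M$ is indecomposable, $\dim U=1$. There are finitely many choices for $X$ and for the $U_v$, which proves the lemma. ∎

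### 5.3 Assembling the chains

Fix $t$ and a slope $s$. Let $\mathcal T_{>s}\subseteq\mathcal T_{\geq s}$ be the torsion classes of modules whose Harder–Narasimhan slopes are all $>s$, respectively all $\geq s$. A torsion class between them is determined by the indecomposable semistable modules of slope $s$ that it contains. If there are finitely many such modules, the interval is finite. So Lemma 6 and (12) give finite saturated chains

* from $0$ to $\mathcal T_0$, and from $\mathcal T_0$ to $\operatorname{mod}Q$;
* from $\mathcal T_{t-1}^+$ to $\mathcal T_t$, for every $t$.

Put $\mathcal I_t=\operatorname{add}\{\tau^kI_v:0\le k<t,\ v\in Q_0\}$. Then $\mathcal I_0=0$ and $\mathcal I_t=\mathcal I_{t-1}^+$. By induction, there is a finite saturated chain from $\mathcal I_t$ to $\mathcal T_t$: apply (9) to the chain for $t-1$, and append the chain from $\mathcal T_{t-1}^+$ to $\mathcal T_t$. When $24$ divides $t$ we have $\mathcal T_t=\mathcal T_0$, so the chain continues to $\operatorname{mod}Q$.

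Our orientation therefore has the following property.

> **(P)** Every finite set of indecomposable preinjectives lies in a torsion class $\mathcal U$ that has finitely many indecomposables, all preinjective, and is joined to $\operatorname{mod}Q$ by a finite saturated chain.

**Other orientations.** Suppose an orientation $Q'$ satisfies (P). Let $v$ be a source of $Q'$, and let $Q$ be the reflection of $Q'$ at $v$. The simple $S_v$ is projective over $Q$ and injective over $Q'$. The reflection functor is an equivalence from the category $\mathcal C_v$ of $Q$-modules without summand $S_v$ to the corresponding category for $Q'$. It matches the indecomposable preinjectives of $Q$ with those of $Q'$ other than $S_v$.

The argument for (9) gives an isomorphism of intervals
$$[0,\mathcal C_v]\cong[\operatorname{add}S_v,\operatorname{mod}Q'].$$
Apply (P) for $Q'$ to finite sets containing $S_v$, transport the chains, and append the single step $\mathcal C_v\subset\operatorname{mod}Q$. This proves (P) for $Q$. Any two orientations of a tree are related by source reflections, so (P) holds for all orientations of $E_{11}$.

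**Long sequences.** Let $\mathcal U$ be as in (P). Order its indecomposables $X_1,\dots,X_N$ with no forward maps. The torsion classes generated by the initial segments of this list are distinct and lie in $\mathcal U$. So each step adds exactly one indecomposable, namely $X_i$. This is a saturated chain from $0$ to $\mathcal U$. By (P) it extends to an MGS, whose stable set contains every $X_i$. There are infinitely many indecomposable preinjectives, so the lengths are unbounded.

**Larger quivers.** Let $Q'$ be a full subquiver of an acyclic quiver $Q$, and assume it is convex: no oriented path leaves $Q'$ and returns. List the vertices outside $Q'$, together with $Q'$ as one block, so that all arrows between different entries point backwards. Replace each vertex by its simple module, and the block by an MGS of $Q'$.

The resulting sequence has no forward maps, and every $Q$-module has a filtration (1) with respect to it. A nonzero module receives a nonzero map from its first factor and has a nonzero map to its last factor. So no brick can be inserted, and the sequence is an MGS. Hence $\ell(Q)\geq\ell(Q')$. This completes the proof of Theorem C. ∎
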